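\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Open problem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\baselineskip=17pt

\title[A local--global principle for category and complexity]{A local--global principle for the Lusternik--Schnirelmann category and topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


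\begin{abstract}
We prove that the Lusternik--Schnirelmann category and the topological
complexity of a simply connected finite complex are the maxima of their
values on its localizations at primes. Hence both are invariants of the
Mislin genus, which answers a question of McGibbon for such complexes.
When all fixed point sets are simply connected, the same formula holds
for the equivariant category, and it holds up to one for the equivariant
and the invariant topological complexity of a finite group action. We
also answer a question of Roitberg by constructing infinite complexes of
finite type which lie in one genus and have categories $n$ and $2n$.
\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(X)$ \cite{farber} measures how many
continuous rules are needed to plan motions in a configuration space
$X$. It is the least $n$ for which $X\times X$ is a union of $n+1$ open
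sets over each of which the end-point fibration $X^I\to X\times X$ has a
section. Lubawski and Marzantowicz \cite{LM} treated this number, the
Lusternik--Schnirelmann category $\cat(X)$ and their equivariant versions
as instances of one invariant ${}_A\cat_G(X)$ of a pair of $G$-spaces.
They described it by a lifting problem in order to make it accessible to
the methods of homotopy theory.

One of the most basic of these methods is to work at one prime at a
time, and this paper asks whether it loses information. For simply
connected $X$, localization at a prime $p$ does not increase $\cat$ or
$\TC$. Is it true that
\begin{equation}\label{eq:main}
\cat(X)=\max_p\,\cat(X_{(p)}),\qquad \TC(X)=\max_p\,\TC(X_{(p)})\,?
\end{equation}

The first formula was asserted by Toomer \cite{toomer} in 1975. Roitberg
\cite{roitberg1} showed that it is false for infinite complexes. For
finite complexes the best general result known to us is due to Cornea
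\cite{cornea}: if all localizations have category at most $n$, then
$\cat(X)\leqslant 2n$. For complexes of finite type his bound is $2n+1$.
A closely related question of McGibbon \cite[Section 8]{mcgibbon} asks
whether the category is constant on a \emph{Mislin genus}, that is,
whether nilpotent spaces of finite type with $X_{(p)}\simeq Y_{(p)}$ for
all $p$ have the same category. For finite complexes this was known only
in special cases, even under the assumption of simple connectivity (cf.\
\cite{costoya, NSS}, and \cite{CLOT} for background).

We prove both formulas \eqref{eq:main} for every simply connected finite
complex (Corollary \ref{cor:cat} and Theorem \ref{thm:TC}). Thus
McGibbon's question has a positive answer for these complexes. The same
holds for the sequential complexities $\TC_r$, and for the equivariant
category of an action of a compact Lie group with simply connected fixed
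point sets. For a general finite pair with simply connected fixed point
sets we show that
\begin{equation}\label{eq:general}
\ell\leqslant{}_A\cat_G(X)\leqslant \ell+1,
\qquad\text{where }\ \ell=\max_p\ {}_{A_{(p)}}\cat_G(X_{(p)})
\end{equation}
(Theorem \ref{thm:general}), and that both values occur. For finite
groups this applies to the equivariant topological complexity of Colman
and Grant \cite{CG} and to the invariant topological complexity of
\cite{LM}. Without finiteness the gap is unbounded. For each
$n\geqslant2$ we construct simply connected complexes of finite type in
the same genus with categories $n$ and $2n$ (Theorem \ref{thm:infinite}).
Such examples were asked for by Roitberg \cite{roitberg2}.

The difficulty is the following. The inequality $\cat(X)\leqslant n$
means that the $n$-th Ganea fibration has a section. Sections given at
different primes can be glued only if they agree rationally. Rational
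sections are solutions of a system of polynomial equations, and for a
general fibration there is no way to interpolate between two solutions
(see Example \ref{exa:CP}). Our main observation is that for any two
sections of a Ganea fibration the base is a union of \emph{two} open sets
over each of which the sections are homotopic. The sections therefore
differ by a single clutching function. Its powers interpolate between
them, and the Chinese remainder theorem provides a power which suits all
the primes involved. For topological complexity one must also control
the sections along the diagonal, and we do this with Dold's fixed point
transfer.

Throughout, $G$ is a compact Lie group, subgroups are closed, and spaces
are compactly generated. All invariants are normalized to vanish on a
point, so they are smaller by one than in \cite{LM}.

\section{Lusternik--Schnirelmann category}

\subsection{Basic definitions}

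\begin{defin}[\cite{LM}]
For a pair of $G$-spaces $(X,A)$, the number ${}_A\cat_G(X)$ is the least
$n$ for which $X$ is a union of $n+1$ invariant open sets whose
inclusions are $G$-homotopic to maps with values in $A$.
\end{defin}

A $G$-space $Z$ is \emph{$G$-simply connected} if $Z^H$ is nonempty and
simply connected for every subgroup $H$. For such a space and a point
$*\in Z^G$, the number ${}_{\{*\}}\cat_G(Z)$ is the equivariant category
$\cat_G(Z)$.

Let $S$ be a set of primes. A $G$-simply connected $G$-CW complex $Z$
has a localization $Z\to Z_S$, which restricts on each $Z^H$ to the usual
localization inverting the primes outside $S$ \cite{MMT}. It induces a
bijection $[Z_S,Z']_G\to[Z,Z']_G$ whenever $Z'$ is $G$-simply connected
with $S$-local fixed point sets. We write $Z_{(p)}$ if $S=\{p\}$ and
$Z_\Q$ if $S=\emptyset$. If $S$ contains all primes, we take $Z_S=Z$.

\emph{In the rest of this section $(X,A)$ is a finite $G$-CW pair, and
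both $X$ and $A$ are $G$-simply connected.} Using mapping cylinders we
realize its localizations as inclusions of $G$-CW pairs
$(X,A)\subseteq(X_S,A_S)$. When a chain or a square of sets of primes
occurs in an argument, we construct the localizations successively, so
that they form a commutative diagram of inclusions.

\subsection{The Ganea--Schwarz definition of the category}

Let $E\to X$ be a $G$-fibration. Its \emph{fixed fibres} are the fibres
of the maps $E^H\to X^H$. For a $G$-map $Y\to X$ we denote by
$\Gamma(Y;E)$ the space of its equivariant lifts to $E$. We call these
lifts \emph{sections over $Y$}, and we call two of them \emph{homotopic}
if they lie in one path component of $\Gamma(Y;E)$.

The fibrewise join $J_nE$ of $n+1$ copies of $E$ consists of the formal
sums $\sum_{i=0}^n t_i\gamma_i$, where $t=(t_0,\dots,t_n)$ is a point of
the standard simplex, the $\gamma_i$ lie in one fibre of $E$, and
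$\gamma_i$ is ignored if $t_i=0$. We use Milnor's topology. Thus a map to
$J_nE$ is continuous if and only if its \emph{coordinates} $t_i$ are
continuous and each \emph{entry} $\gamma_i$ is continuous on
$\{t_i>0\}$. Lifting paths in each entry shows that $J_nE\to X$ is a
$G$-fibration. A section of $E$ gives a section of $J_nE$ when it is put
in any one of the $n+1$ places, and up to homotopy the place does not
matter.

Let $P_S$ be the space of paths in $X_S$ which start in $X$ and end in
$A_S$. It is a $G$-fibration over $X$ by means of the starting point. We
write $P$ when $S$ contains all primes. The constant paths form a section
$c$ of $P$ over $A$.

\begin{lem}\label{lem:ganea}
\begin{enumerate}[1)]
\item For $n\geqslant1$ the fixed fibres of $J_nP$ are $2n$-connected, and
those of $J_nP_S$ are their $S$-localizations.
\item For $n\geqslant0$ we have ${}_{A_S}\cat_G(X_S)\leqslant n$ if and
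only if $J_nP_S$ has a section over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The fixed fibres of $P$ are the homotopy fibres of the maps
$A^H\to X^H$. They are connected and nilpotent, and those of $P_S$ are
their localizations. A join of $n+1$ connected spaces is $2n$-connected,
and the claim about localization follows from the K\"unneth theorem.

2) The fibration $P_S$ is the restriction to $X$ of the fibration
$P'\to X_S$ of all paths ending in $A_S$. An invariant open set deforms
into $A_S$ exactly when $P'$ has a section over it. By the argument of
Schwarz \cite{schwarz} with an invariant partition of unity,
${}_{A_S}\cat_G(X_S)\leqslant n$ if and only if $J_nP'$ has a section.
Such a section restricts to $X$. Conversely, the total space $J_nP'$ is
$G$-simply connected with $S$-local fixed point sets. So a section over
$X$ extends, up to $G$-homotopy, to a map $X_S\to J_nP'$. Its projection
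to $X_S$ is $G$-homotopic to the identity by the universal property, and
homotopy lifting turns it into a section.
\end{proof}

For the remainder of this subsection and in the next one we fix
$n\geqslant1$ and put $E_S=J_nP_S$. The image in $E_\Q$ of a section
$\sigma$ is denoted by $\sigma_\Q$. The following facts are standard, and
they contain the essential uses of finiteness.

\begin{lem}\label{lem:loc}
Let $Y\to X$ be a $G$-map from a finite $G$-CW complex.
\begin{enumerate}[1)]
\item Let $\sigma\in\Gamma(Y;E_S)$ and
$\omega\in\pi_1(\Gamma(Y;E_\Q),\sigma_\Q)$. Then there is an integer
$m\geqslant1$, all of whose prime factors lie in $S$, such that
$\omega^m$ comes from $\pi_1(\Gamma(Y;E_S),\sigma)$.
\item Let $S\cap T=\emptyset$. If $\sigma\in\Gamma(Y;E_S)$ and
$\tau\in\Gamma(Y;E_T)$ have homotopic rationalizations, then
$E_{S\cup T}$ has a section over $Y$.
\item If $E_\Q$ has a section over $X$, then so does $E_S$ for some set
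$S$ containing all but finitely many primes.
\end{enumerate}
\end{lem}

\begin{proof}
1) Suppose that $Y$ is obtained from $Y'$ by attaching $G/H\times D^k$,
and let $F$ be the fibre of $E_S^H\to X^H$. Then $\Gamma(Y;E_S)$ is the
homotopy pullback of
$$\Gamma(Y';E_S)\longrightarrow\Map(S^{k-1},F)\longleftarrow F.$$
Component by component, both homotopy pullbacks and mapping spaces with a
finite source preserve nilpotence and commute with localization
(\cite[Chapter II]{HMR}, \cite[Chapters 4 and 6]{MP}). By induction on
the cells, $\pi_1(\Gamma(Y;E_S),\sigma)$ is an $S$-local nilpotent group
whose rationalization is $\pi_1(\Gamma(Y;E_\Q),\sigma_\Q)$. Hence some
power of $\omega$ lifts. Primes outside $S$ can be removed from the
exponent, because both groups have unique roots of these orders.

2) The sequence $0\to\Z_{S\cup T}\to\Z_S\oplus\Z_T\to\Q\to0$ of
localizations of $\Z$ is exact. Therefore the map from $E_{S\cup T}$ to
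the fibrewise homotopy pullback of $E_S\to E_\Q\leftarrow E_T$ is a weak
equivalence on fixed fibres. The data in the statement form a section of
this pullback, and it lifts up to homotopy.

3) Let $S_j$ be the set of primes greater than $j$. Comparing the
homotopy sequences of the fibrations of fixed point sets, we see that the
telescope of the spaces $E_{S_j}$ is weakly $G$-equivalent to $E_\Q$.
Since $X$ is finite, a section $X\to E_\Q$ factors up to $G$-homotopy
through some $E_{S_j}$. Homotopy lifting gives a section of $E_{S_j}$.
\end{proof}

The entries of a section of $E_S$ are paths in $X_S$. One of them can
always be taken in $X$ itself.

\begin{lem}\label{lem:normal}
Every section of $E_S$ over $X$ is homotopic to a section
$\sum t_i\beta_i$ with the following property. There are an invariant
open set $W\subseteq X$, a section $\beta$ of $P$ over $W$ and an
invariant continuous function $\lambda\colon X\to[0,1]$ with support in
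$W$, such that $\lambda=1$ and $\beta_n=\beta$ on $\{t_n>0\}$.
\end{lem}

\begin{proof}
Consider the fibrewise join of $n$ copies of $P_S$ and one copy of $P$,
in the last place. On fixed fibres its map to $E_S$ has the form
$F_S^{*n}*F\to F_S^{*n}*F_S$, where $F$ is connected and nilpotent. The
reduced homology of $F_S^{*n}$ is $S$-local, so this is a homology
equivalence between simply connected spaces. Hence the given section is
homotopic to one, with coordinates $u_i$ say, whose last entry $\beta$
lies in $P$. Put
$$W=\{u_n>0\},\qquad\lambda=\min(1,\max(0,4u_n-1)).$$
Now deform the coordinates linearly to the point $t$ of the simplex which
is proportional to $(u_0,\dots,u_{n-1},\max(0,2u_n-1))$.
\end{proof}

\subsection{Comparison of two sections}

\begin{defin}
Two sections of $E_S$ over $X$ are \emph{adjacent} if $X$ is a union of
two invariant open sets over each of which they are homotopic. A section
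is \emph{based} if its restriction to $A$ is homotopic to $c$.
\end{defin}

Adjacency is a fibrewise form of homotopic distance at most one, in the
sense of \cite{MM}. Based sections are those which define the relative
category \cite{DE} and the monoidal topological complexity \cite{IS}.

\begin{lem}\label{lem:two}
Let $\sigma=\sum s_i\alpha_i$ and $\tau=\sum t_i\beta_i$ be sections of
$E_S$ over an invariant open set $Y\subseteq X$.
\begin{enumerate}[1)]
\item If $s(y)\neq t(y)$ for every $y\in Y$, then $\sigma$ and $\tau$ are
homotopic.
\item If $Y=X$ and $s_nt_n=0$ everywhere, then $\sigma$ and $\tau$ are
adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $s'$ and $t'$ be the points of the simplex proportional to the
nonzero vectors $(\max(0,s_i-t_i))_i$ and $(\max(0,t_i-s_i))_i$. If
$s'_i>0$ then $s_i>0$, so a linear homotopy of coordinates joins $\sigma$
to $\sum s'_i\alpha_i$. In the same way $\tau$ is joined to
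$\sum t'_i\beta_i$. Define $\gamma_i$ to be $\alpha_i$ on $\{s_i>t_i\}$
and $\beta_i$ on $\{t_i>s_i\}$. These open sets are disjoint, so
$$\sum_i\bigl((1-\theta)s'_i+\theta t'_i\bigr)\gamma_i,\qquad
0\leqslant\theta\leqslant1,$$
is a homotopy between the two new sections.

2) Put
$$U=\{s\neq t\},\qquad V=\Bigl\{\sum_i|s_i-t_i|<\frac1{2n}\Bigr\}.$$
These invariant open sets cover $X$, and part 1) applies over $U$. On $V$
we have $s_n<1/(2n)$, because $s_n=0$ or $t_n=0$. So over $V$ we can
deform the coordinates of $\sigma$ linearly to
$\bar s=(s_0,\dots,s_{n-1},0)/(1-s_n)$. The last place is now empty.
Transfer the weight of place $n-1$ linearly to place $n$, using the entry
$\alpha_{n-1}$ in both. Then transfer place $n-2$ to place $n-1$, and so
on. We obtain a section over $V$, homotopic to $\sigma$, with coordinates
$s''=(0,\bar s_0,\dots,\bar s_{n-1})$.

Write $\mu(u)=\sum_i iu_i$. On $V$ we have
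$$\mu(t)<\mu(s)+\tfrac12\leqslant\mu(\bar s)+ns_n+\tfrac12
<\mu(\bar s)+1=\mu(s'').$$
Thus $s''\neq t$ at every point of $V$, and part 1) applies again.
\end{proof}

\begin{thm}\label{thm:adjacent}
A based section of $E_S$ is adjacent to every section of $E_S$.
\end{thm}

\begin{proof}
Let $\sigma=\sum s_i\alpha_i$ be based and let $\tau=\sum t_i\beta_i$ be
arbitrary. Adjacency depends only on homotopy classes. By homotopy
extension we may assume that $\sigma|_A$ is the section $c$ put in place
$0$, so that $s_n=0$ on $A$. We may also assume that $\tau$ is as in
Lemma \ref{lem:normal}.

Define a $G$-homotopy $f_\theta\colon X\to X$ by
$f_\theta(x)=\beta(x)(\theta\lambda(x))$ for $x\in W$, and by
$f_\theta(x)=x$ outside the support of $\lambda$. Then $f_0$ is the
identity, and $f_1$ maps $\{t_n>0\}$ into $A$. Let $\sigma_\theta(x)$ be
obtained from $\sigma(f_\theta(x))$ by preceding each entry with the
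track of the homotopy from $x$ to $f_\theta(x)$. This is a homotopy of
sections, and $\sigma_0$ differs from $\sigma$ only by a
reparametrization of paths. The last coordinate of $\sigma_1$ is
$s_n\circ f_1$, which vanishes on $\{t_n>0\}$. By Lemma \ref{lem:two},
$\sigma_1$ and $\tau$ are adjacent.
\end{proof}

\begin{rem}
If $S$ contains all primes, the proof uses no connectivity assumption. In
particular, any two sections of the $n$-th Ganea fibration of a connected
finite complex are adjacent. An earlier linearity phenomenon for these
fibrations is the theorem of Hess \cite{hess}, by which the existence of
a rational section is a question about modules. That theorem suggested
the one above, but we do not use it.
\end{rem}

\subsection{Bounds for the category}

Adjacent sections can be mixed by the Chinese remainder theorem, in the
way that is classical for multiplications on an $H$-space (cf.\
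\cite{HMR}). We continue to write $E_S=J_nP_S$, with $n\geqslant1$.

\begin{prop}\label{prop:mix}
Let $S$ and $T$ be disjoint sets of primes, and let $\sigma$ and $\tau$
be sections of $E_S$ and $E_T$ over $X$. If $\sigma_\Q$ and $\tau_\Q$ are
adjacent, then $E_{S\cup T}$ has a section over $X$.
\end{prop}

\begin{proof}
Let $X=U\cup V$ be a cover given by adjacency. Choose a $G$-CW
approximation of $U\cap V$ and extend it to $G$-CW approximations of $U$
and of $V$. Their union maps to $X$ by a $G$-homotopy equivalence, and a
homotopy inverse has image in a finite subcomplex $Z$. We obtain a
decomposition $Z=U'\cup V'$ into finite subcomplexes and a $G$-map
$Z\to X$ which has a right homotopy inverse and sends $U'$ to $U$ and
$V'$ to $V$. It suffices to find a section of $E_{S\cup T}$ over $Z$.

Put $C=U'\cap V'$. For a $G$-fibration $E\to X$, the space $\Gamma(Z;E)$
is naturally equivalent to the space of triples $(u,w,v)$, where
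$u\in\Gamma(U';E)$, $v\in\Gamma(V';E)$, and $w$ is a path in
$\Gamma(C;E)$ from $u|_C$ to $v|_C$.

Choose paths $a$ in $\Gamma(U';E_\Q)$ and $b$ in $\Gamma(V';E_\Q)$, both
from $\sigma_\Q$ to $\tau_\Q$. Restricting them to $C$, and composing
paths from left to right, we get
$$\omega=ab^{-1}\in\pi_1(\Gamma(C;E_\Q),\sigma_\Q),\qquad
\omega'=b^{-1}a\in\pi_1(\Gamma(C;E_\Q),\tau_\Q).$$
For every integer $k$ we have $a^{-1}\omega^kb=(\omega')^{k-1}$. Moving
along $a$ and $b$ therefore joins the triples
\begin{equation}\label{eq:triples}
(\sigma_\Q,\omega^k,\sigma_\Q)\qquad\text{and}\qquad
(\tau_\Q,(\omega')^{k-1},\tau_\Q).
\end{equation}

By Lemma \ref{lem:loc}, there are $m$ with prime factors in $S$ and $m'$
with prime factors in $T$ such that $\omega^m$ lifts to a loop at
$\sigma|_C$ and $(\omega')^{m'}$ lifts to a loop at $\tau|_C$. Since $m$
and $m'$ are coprime, we can choose $k$ with $m\mid k$ and $m'\mid k-1$.
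Then the first triple in \eqref{eq:triples} comes from a section of $E_S$
over $Z$, and the second from a section of $E_T$ over $Z$. Part 2) of
Lemma \ref{lem:loc} completes the proof.
\end{proof}

\begin{thm}\label{thm:general}
Let $(X,A)$ be a finite $G$-CW pair of $G$-simply connected spaces, and
let $\ell=\max_p\,{}_{A_{(p)}}\cat_G(X_{(p)})$. Then
$$\ell\leqslant{}_A\cat_G(X)\leqslant\ell+1.$$
If $\ell\geqslant1$ and every section of $J_\ell P_\Q$ over $X$ is based,
then ${}_A\cat_G(X)=\ell$.
\end{thm}

\begin{proof}
Lemma \ref{lem:ganea} gives the lower bound, and by obstruction theory it
also shows that all the numbers involved are finite.

Suppose that $n\geqslant1$ and that for each prime $p$ the fibration
$J_nP_{(p)}$ has a section with based rationalization. By part 3) of
Lemma \ref{lem:loc}, $J_nP_S$ has a section for some $S$ which omits only
finitely many primes. If $p\notin S$, then Theorem \ref{thm:adjacent},
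applied to $E_\Q$, and Proposition \ref{prop:mix} give a section of
$J_nP_{S\cup\{p\}}$. After finitely many steps we have a section of
$J_nP$, so ${}_A\cat_G(X)\leqslant n$.

Taking $n=\ell$ proves the last assertion. For the upper bound take
$n=\ell+1$. A section of $J_\ell P_{(p)}$ is a section of $J_nP_{(p)}$
whose last coordinate is zero. Over $A$ it is joined linearly to $c$ put
in the last place, so it is based.
\end{proof}

\begin{cor}\label{cor:cat}
If $X$ is a $G$-simply connected finite $G$-CW complex, then
$$\cat_G(X)=\max_p\,\cat_G(X_{(p)}).$$
In particular $\cat(X)=\max_p\cat(X_{(p)})$ for every simply connected
finite complex $X$.
\end{cor}

\begin{proof}
Let $A$ be a fixed vertex. If $\ell\geqslant1$, then
$\Gamma(A;J_\ell P_\Q)$ is a fixed fibre of $J_\ell P_\Q$. It is
connected, so every section is based. If $\ell=0$, then every $X^H$ is
simply connected and acyclic, so $X$ is $G$-contractible.
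\end{proof}

\section{Topological robotics one prime at a time}

\subsection{Topological complexity}

In this subsection $G$ is trivial and $X$ is a simply connected finite
complex, which we take to be a polyhedron. For $r\geqslant2$ let
$\Delta\colon X\to X^r$ be the diagonal. The sequential topological
complexity \cite{rudyak} is
$$\TC_r(X)={}_{\Delta(X)}\cat(X^r),$$
and $\TC_2=\TC$. The localization of the diagonal of $X$ is the diagonal
of $X_{(p)}$. In view of Theorem \ref{thm:general}, we have to show that
all rational sections are based.

We first prove that rational homotopies of sections descend along certain
maps to a manifold. Poincar\'e duality is used in a similar way in
\cite{MSZ} to descend formality.

\begin{lem}\label{lem:descent}
Let $M$ be a simply connected closed $m$-manifold, and let $E\to M$ be a
fibration whose fibre is a simply connected rational space of finite type
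over $\Q$. Let $f\colon N\to M$ be a map from a space of CW type which is
injective on $H^m(M;\Q)$. If two sections over $M$ become homotopic over
$N$, then they are homotopic over $M$.
\end{lem}

\begin{proof}
Put $R=A_{PL}(M)$ and $R'=A_{PL}(N)$. Let $(R\otimes\Lambda Z,d)$ be a
relative Sullivan model of $E$, and let
$B_k=R\otimes\Lambda Z^{\leqslant k}$. Since the base and the fibre are
simply connected, we may assume that $Z=Z^{\geqslant2}$ and
$dZ^k\subseteq B_{k-1}$. Homotopy classes of sections over a complex
$Y\to M$ correspond naturally to homotopy classes of morphisms of
differential $R$-algebras $R\otimes\Lambda Z\to A_{PL}(Y)$
\cite{BG, sullivan}. Let $u,v\colon R\otimes\Lambda Z\to R$ represent the
two sections.

Replacing each generator $z$ by $z-v(z)$, we may assume that $v(Z)=0$.
The ideal $R\otimes\Lambda^+Z$ is then stable under $d$. Let $d_1$ be the
induced differential on its module of indecomposables $R\otimes Z$, and
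let $Q_k=(R\otimes Z^{\leqslant k},d_1)$. This is a semifree $R$-module.

Suppose that $u(Z^{<k})=0$. The $R$-linear map $\bar u\colon Q_k\to R$
which agrees with $u$ on $Z^{\leqslant k}$ is then a cocycle. We claim
that for every commutative differential graded $R$-algebra $C$,
\begin{equation}\label{eq:claim}
u\simeq v\colon B_k\to C\quad\Longleftrightarrow\quad
[\bar u]=0\ \text{ in }H^0\Hom_R(Q_k,C).
\end{equation}

If $\bar u=d\xi+\xi d_1$, define $h\colon B_k\to\Lambda(t,dt)\otimes C$
on generators by $h(z)=t\,\bar u(z)+dt\,\xi(z)$. Products of two elements
of $h(Z^{<k})$ vanish, so $h(dz)=dt\,\xi(d_1z)=dh(z)$. Thus $h$ is a
homotopy from $v$ to $u$.

Conversely, let $h$ be any homotopy from $v$ to $u$. Let
$\mathfrak a\subset\Lambda(t,dt)$ be the ideal of forms which restrict to
zero at $t=0$ and at $t=1$. Since $h(Z^{<k})\subseteq\mathfrak a\otimes C$,
the homotopy defines a morphism of augmented $R$-algebras
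$B_{k-1}\to R\oplus(\mathfrak a\otimes C)$. The inclusion of
$R\oplus(\Q\,dt\otimes C)$ in the target is a quasi-isomorphism, and
$B_{k-1}$ is cofibrant. So this morphism is homotopic, as a morphism of
augmented $R$-algebras, to one of the form $z\mapsto dt\,\xi(z)$. Here
$\xi\colon Q_{k-1}\to C$ is $R$-linear of degree $-1$ and satisfies
$d\xi+\xi d_1=0$. For $z\in Z^k$, the element $dz$ is a cocycle in the
augmentation ideal of $B_{k-1}$. Hence $h(dz)$ and $dt\,\xi(d_1z)$ are
cohomologous in $\mathfrak a\otimes C$. We integrate over $[0,1]$ and use
Stokes' formula
$$\int h(dz)=\int dh(z)=u(z)-d\int h(z).$$
It follows that $u(z)-\xi(d_1z)$ is a coboundary in $C$. Choosing
primitives for a basis of $Z^k$ extends $\xi$ to $Q_k$ with
$\bar u=d\xi+\xi d_1$. This proves \eqref{eq:claim}.

By the hypothesis on $f$, there is a linear form $\varepsilon$ on $R'$,
concentrated in degree $m$, which vanishes on coboundaries and is nonzero
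on $f^*H^m(M;\Q)$. The pairing $(w,x)\mapsto\varepsilon(w\cdot f^*x)$
defines an $R$-linear chain map from $R'$ to the shifted $\Q$-dual of
$R$. Its composite with $R\to R'$ is a quasi-isomorphism by Poincar\'e
duality. The functor $\Hom_R(Q_k,-)$ preserves quasi-isomorphisms, so
$$H^0\Hom_R(Q_k,R)\longrightarrow H^0\Hom_R(Q_k,R')$$
is injective.

Now apply \eqref{eq:claim} first with $C=R'$ and then with $C=R$. We find
that $u$ and $v$ are homotopic on $B_k$. By homotopy extension we may
replace $u$ by a homotopic morphism with $u(Z^{\leqslant k})=0$. By
induction, $u$ and $v$ are homotopic on $B_m$. The homotopy extends over
the remaining generators because $H^k(R)=0$ for $k>m$.
\end{proof}

\begin{prop}\label{prop:based}
For the pair $(X^r,\Delta(X))$ and $n\geqslant1$, every section $\sigma$
of $J_nP_\Q$ over $X^r$ is based.
\end{prop}

\begin{proof}
Let $q\colon X^r\to X$ be the first projection. The paths along which $q$
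is constant form a subfibration of $P$, and its inclusion is a fibre
homotopy equivalence. The proof of Lemma \ref{lem:normal} therefore
applies with this subfibration in place of $P$. So we may assume that
$\sigma=\sum t_i\beta_i$ is as in that lemma, and that for $y\in W$ the
path $\beta(y)$ runs from $y$ to $\Delta q(y)$ within a fibre of $q$.

Define $\phi\colon X^r\to X^r$ by
$$\phi(y)=\begin{cases}
\beta(y)(1-\lambda(y)),& y\in W,\\
\Delta q(y),& y\notin\operatorname{supp}\lambda.
\end{cases}$$
This map preserves the fibres of $q$. Scaling $\lambda$ to zero shows
that it is fibre homotopic to $\Delta q$, so its Lefschetz number on each
fibre is $1$.

As $X^r$ is a polyhedron, there is an open neighbourhood $O$ of the
diagonal in $X^r\times X^r$ and a continuous choice of a path from $y$ to
$y'$ for $(y,y')\in O$, which is constant when $y=y'$. The set
$N=\{y:(y,\phi(y))\in O\}$ is an open neighbourhood of the fixed point
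set of $\phi$. For $y\in N$ let $\delta(y)$ be the chosen path from $y$
to $\phi(y)$, followed by $\beta(y)|_{[1-\lambda(y),1]}$. The second part
is reparametrized linearly, and it is the constant path if
$\lambda(y)=0$. Then $\delta$ is a section of $P$ over $N$, and
$\delta(y)$ ends at $\Delta q(y)$.

Where $t_n>0$ we have $\lambda=1$, so there $\delta$ is $\beta_n$
preceded by a constant path. After reparametrizing $\beta_n$, the last
entry of $\sigma|_N$ thus extends to the section $\delta$ over all of
$N$. Moving the coordinates linearly to the last vertex gives
$\sigma|_N\simeq\delta$.

Over the map $N\times I\to X^r$, $(y,\theta)\mapsto\delta(y)(\theta)$, we
have two sections: the pullback of $\sigma$, and
$(y,\theta)\mapsto\delta(y)|_{[\theta,1]}$. They are homotopic over
$N\times\{0\}$, hence also over $N\times\{1\}$. In other words,
\begin{equation}\label{eq:overN}
\sigma\Delta\ \text{ and }\ c\Delta\ \text{ become homotopic after
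pulling back along }q\colon N\to X.
\end{equation}

Let $M$ be the double of a regular neighbourhood of $X$ in a Euclidean
space of large dimension. It is a simply connected closed manifold, and
there is a retraction $\rho\colon M\to X$. Pulling back along $\rho$
turns $\phi$ into a fibre-preserving self-map of
$M\times X^{r-1}\to M$. It turns $N$ into an open neighbourhood $N'$ of
the fixed point set of this map. In this situation Dold's fixed point
transfer \cite{dold} is a homomorphism $H^*(N';\Q)\to H^*(M;\Q)$ whose
composite with $H^*(M;\Q)\to H^*(N';\Q)$ is multiplication by the fixed
point index on a fibre. This index is $1$, so $N'\to M$ is injective on
rational cohomology.

By \eqref{eq:overN}, the sections $\sigma\Delta\rho$ and $c\Delta\rho$
become homotopic over $N'$. By Lemma \ref{lem:descent} they are homotopic
over $M$. Restricting to $X\subseteq M$ shows that $\sigma$ is based.
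\end{proof}

\begin{thm}\label{thm:TC}
For every simply connected finite complex $X$ and every $r\geqslant2$,
$$\TC_r(X)=\max_p\,\TC_r(X_{(p)}).$$
\end{thm}

\begin{proof}
If the maximum is positive, combine Theorem \ref{thm:general} with
Proposition \ref{prop:based}. If it is zero, then every $X_{(p)}$ is
contractible, and so is $X$.
\end{proof}

\begin{cor}\label{cor:genus}
Simply connected finite complexes in the same Mislin genus have the same
category and the same $\TC_r$ for every $r\geqslant 2$. \qed
\end{cor}

Applying the usual product inequalities \cite{CLOT, farber} at each prime
separately, we obtain sharper ones.

\begin{cor}\label{cor:product}
For simply connected finite complexes $X_1,\dots,X_k$,
$$\cat\Bigl(\prod_iX_i\Bigr)\leqslant\max_p\sum_i\cat\bigl((X_i)_{(p)}\bigr),$$
and the same inequality holds with $\TC$ in place of $\cat$. \qed
\end{cor}

\subsection{Bounds for the equivariant and invariant topological complexity}

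For a $G$-space $X$ let $\daleth(X)=\{(gx,x):g\in G,\ x\in X\}$. By
\cite{LM}, the equivariant and the invariant topological complexity are
the $G$-homotopy invariants
$$\TC_G(X)={}_{\Delta(X)}\cat_G(X\times X),\qquad
\TC^G(X)={}_{\daleth(X)}\cat_{G\times G}(X\times X);$$
see \cite{grant} for a survey.

\begin{thm}\label{thm:equiv}
Let $G$ be finite and let $X$ be a $G$-simply connected finite $G$-CW
complex. Let $\mathcal T$ denote either $\TC_G$ or $\TC^G$, and let
$\ell=\max_p\mathcal T(X_{(p)})$. Then
$$\ell\leqslant\mathcal T(X)\leqslant\ell+1,$$
and $\mathcal T(X)=\ell$ if $\dim X\leqslant2\ell$.
\end{thm}

\begin{proof}
We may assume that $X\to X_{(p)}$ is the realization of an inclusion of
$G$-simplicial sets, with $X$ finite and of unchanged dimension. Then the
diagonal and the sets $D_g=\{(gx,x):x\in X\}$ are subcomplexes of
$X\times X$, and likewise for $X_{(p)}$.

Theorem \ref{thm:general} applies directly to $(X\times X,\Delta(X))$. To
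apply it to $(X\times X,\daleth(X))$, let $K\subseteq G\times G$ be a
subgroup, with projections $K_1$ and $K_2$. We have
$(X\times X)^K=X^{K_1}\times X^{K_2}$. Following \cite{LM}, we cover
$\daleth(X)^K$ by the sets $D_g\cap(X\times X)^K$. The intersection of
the sets indexed by $g_1,\dots,g_j$ is identified by the second
projection with $X^L$. Here $L$ is generated by the elements
$g_1^{-1}g_i$ together with the elements $k_2$ and $g_1^{-1}k_1g_1$ for
$(k_1,k_2)\in K$. All these intersections are simply connected, and the
same description holds for $X_{(p)}$. By induction on the number of sets,
the van Kampen and Mayer--Vietoris theorems show that $\daleth(X)^K$ and
$\daleth(X_{(p)})^K$ are simply connected and that the map between them
localizes reduced homology. Hence
$(X_{(p)}\times X_{(p)},\daleth(X_{(p)}))$ is the localization of
$(X\times X,\daleth(X))$, and the inequalities follow.

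Both $\Delta(X)$ and $\daleth(X)$ have the dimension of $X$. If
$\ell\geqslant1$ and this dimension is at most $2\ell$, then any two
sections of $J_\ell P_\Q$ over them are homotopic, since the fixed fibres
are $2\ell$-connected. So all sections are based. If $\dim X=\ell=0$,
then $X$ is a point.
\end{proof}

Our arguments leave two cases undecided.

\begin{prob}
Is $\mathcal T(X)=\ell$ in Theorem \ref{thm:equiv} without the assumption
on the dimension? Does Corollary \ref{cor:genus} hold for finite
nilpotent complexes which are not simply connected?
\end{prob}

\section{Examples of calculations}

\begin{exa}\label{exa:CP}
The value $\ell+1$ in Theorem \ref{thm:general} does occur. Let
$A=\CP^2\vee\CP^2$, and let $X$ be the mapping cylinder of the map
$A\to\CP^2$ which squares the homogeneous coordinates on the first
summand and cubes them on the second. At each prime one of these two maps
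is an equivalence, so $\ell=0$. A right homotopy inverse $\CP^2\to A$
would pull back the two generators of $H^2(A;\Z)$ to classes $ax$ and
$bx$, where $x$ generates $H^2(\CP^2;\Z)$ and
$$ab=0,\qquad 2a+3b=1.$$
This system has no integer solution. Hence ${}_A\cat(X)=1$.
\end{exa}

\begin{exa}
Let $p_1,\dots,p_k$ be distinct primes. Let $X_i$ be a simply connected
finite complex whose localization at each prime other than $p_i$ is that
of an odd-dimensional sphere. Such a sphere has topological complexity
$1$, so Corollary \ref{cor:product} gives
$$\TC(X_1\times\dots\times X_k)\leqslant\max_i\,\TC(X_i)+k-1,$$
whereas the usual product inequality gives $\sum_i\TC(X_i)$.
\end{exa}

Our last calculation shows that neither Corollary \ref{cor:cat} nor
\eqref{eq:general} extends to complexes of finite type. As in Roitberg's
example \cite{roitberg1}, which has categories $1$ and $2$, we use an
essential map that becomes null-homotopic at every prime. We use it as
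the clutching function of a projective bundle.

\begin{thm}\label{thm:infinite}
For every $n\geqslant2$ there are simply connected CW complexes of finite
type which lie in the same Mislin genus and have categories $n$ and $2n$.
\end{thm}

\begin{proof}
Let $L=K(\Z,4n-2)$ and let $B$ be its unreduced suspension. A map
$\kappa\colon L\to Sp(n)$ defines a quaternionic vector bundle $\xi$ of
rank $n$ over $B$. The projective bundle $\mathbb P$ of
$\xi\oplus\mathbb H$ has fibre $\HP^n$ and a section given by the summand
$\mathbb H$. Let $X_\kappa$ be obtained by collapsing this section to a
point. It is the homotopy pushout of
\begin{equation}\label{eq:pushout}
\HP^n\longleftarrow L_+\wedge\HP^n\longrightarrow\HP^n,
\end{equation}
where the first map is the projection and the second is the action
through $\kappa$. In particular it is simply connected and of finite
type. We write $X_*$ when $\kappa$ is constant.

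\emph{Upper bounds.} The open set of $\mathbb P$ on which the last
homogeneous coordinate is nonzero deforms onto the section. Its
complement is covered by $2n$ contractible open sets, namely the other
$n$ affine charts over each of the two cones of $B$. Thus
$\cat(X_\kappa)\leqslant2n$. If $\kappa$ is constant, then the product of
$B$ with each affine chart deforms into the section, so
$\cat(X_*)\leqslant n$. Since $X_*$ retracts onto $\HP^n$, we get
$\cat(X_*)=n$.

\emph{A lower bound.} We use representable complex $K$-theory. Let
$x=2-[H]$, where $H$ is the tautological quaternionic line bundle over
$\mathbb P$, regarded as a complex plane bundle. By the quaternionic
projective bundle theorem, $K^*(\mathbb P)$ is free over $K^*(B)$ on
$1,x,\dots,x^n$, and
$$x^{n+1}=\sum_{i=1}^n(-1)^{i-1}q_i(\xi)\,x^{n+1-i}.$$
Here $q_i\in\tilde K^0(BSp(n))$ restricts on $BSp(1)^n$ to the $i$-th
elementary symmetric function of the classes $2-[H_j]$. Products vanish
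in $\tilde K^*(B)$, so $q_i(\xi)x^{n+1}=0$ for all $i\geqslant1$.
Multiplying the relation by $x^{n-1}$ gives
$$x^{2n}=(-1)^{n-1}q_n(\xi)\,x^n.$$
The class $x$ vanishes on the section, so it comes from
$\tilde K^0(X_\kappa)$. Hence $\cat(X_\kappa)=2n$ whenever
$q_n(\xi)\neq0$.

\emph{The choice of $\kappa$.} Looping $q_n\colon BSp(n)\to BU$ gives a
map $g\colon Sp(n)\to SU$, and $q_n(\xi)\neq0$ exactly when $g\kappa$ is
essential. The leading term of the Chern character of $q_n$ is a
polynomial generator of $H^*(BSp(n);\Q)$ of degree $4n$. So $g$ is an
isomorphism on $\pi_{4n-1}\otimes\Q$.

For $Y=Sp(n)$ or $SU$, let $\Phi(Y)$ be the homotopy fibre of
$Y\to\prod_pY_{(p)}$. Then
$$\pi_j\Phi(Y)=\pi_{j+1}(Y)\otimes D,\qquad
D=\Bigl(\prod_p\Z_{(p)}\Bigr)\Big/\Z,$$
and $D$ is a nonzero rational vector space. The $(4n-3)$-connected cover
of $\Phi(Sp(n))$ is therefore $K(D,4n-2)$. Choose a map
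$L\to\Phi(Sp(n))$ which is nonzero on $\pi_{4n-2}$, and let $\kappa$ be
its composite with $\Phi(Sp(n))\to Sp(n)$.

The composite $L\to\Phi(Sp(n))\to\Phi(SU)$ is also nonzero on
$\pi_{4n-2}$. If $g\kappa$ were null-homotopic, this composite would lift
to $\Omega\prod_pSU_{(p)}\simeq\prod_pBU_{(p)}$. For some $p$, the
restriction
$$\tilde K^0(L;\Z_{(p)})\longrightarrow
\tilde K^0(S^{4n-2};\Z_{(p)})=\Z_{(p)}$$
would then be nonzero. But $4n-2\geqslant3$, so $\tilde K^*(L;\Z/p)=0$ by
the theorem of Anderson and Hodgkin \cite{AH}. The source of the
restriction is thus $p$-divisible, and it has no nonzero homomorphism to
$\Z_{(p)}$. Hence $g\kappa$ is essential and $\cat(X_\kappa)=2n$.

\emph{The genus.} Fix a prime $p$. The components of
$\Map_*(\HP^n,\HP^n_{(p)})$ are $p$-local, so the action map from $Sp(n)$
to this space factors through $Sp(n)_{(p)}$ up to homotopy. By
construction, $\kappa$ is null-homotopic in $Sp(n)_{(p)}$. Therefore the
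two maps in \eqref{eq:pushout} become homotopic after localization.
Localization preserves homotopy pushouts of simply connected spaces, so
$(X_\kappa)_{(p)}\simeq(X_*)_{(p)}$.
\end{proof}

\end{document}
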